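\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\def\A{{\mathbb{A}}}
\def\C{{\mathbb{C}}}
\def\D{{\mathbb{D}}}
\def\P{{\mathbb{P}}}
\def\Q{{\mathbb{Q}}}
\def\Z{{\mathbb{Z}}}
\def\O{{\mathcal{O}}}
\def\cT{{\mathcal{T}}}
\def\cX{{\mathcal{X}}}
\def\cY{{\mathcal{Y}}}
\def\bd{{\mathbf{d}}}
\def\sR{{\mathsf{R}}}

\title{Smooth limits of complete intersection curves and surfaces}
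\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every multidegree of codimension at least two other than $(2,2)$, we construct smooth limits of complete intersection curves, and of complete intersection surfaces, that are not complete intersections of that multidegree. This settles the higher codimension analogue of a question of Mori in dimensions one and two. It extends to all multidegrees a phenomenon that DeVleming, Li and Torres found for surfaces of type $(3,7)$. Our main tool is a supply of ribbons that are weighted complete intersections: normalizing their smoothings produces smooth double covers. As applications, the locus of complete intersections of a fixed multidegree of codimension at least two is never closed in $M_g$ for $g\geq 2$, nor in the moduli space of surfaces of general type.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

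Let $X\subset\P^N$ be a smooth complex complete intersection of dimension $n=N-r$ and type $\bd=(d_1,\ldots,d_r)$, where $2\leq d_1\leq\cdots\leq d_r$. A \textit{smooth limit} of such varieties is the central fiber $(X_0,H_0)$ of a smooth projective family $\cX\to\D$ over a disk, with a relatively ample line bundle $H$, such that $(X_t,H_t)$ is a complete intersection of type $\bd$ with its hyperplane bundle for all $t\neq0$. The limit has the topology and the Hilbert polynomial of $X$, but $H_0$ may fail to be very ample.

When $r=1$ and the degree is composite, Mori \cite{Mo75} constructed smooth limits that are not hypersurfaces. They are cyclic covers of hypersurfaces of smaller degree. He asked whether every smooth limit is a hypersurface when the degree is prime and $n\geq3$; see \cite{OS20} for known cases. In dimensions one and two the answer depends on the prime. Quintic curves and surfaces have limits that are not hypersurfaces \cite{Gr85,Ho75}, whereas DeVleming and Stapleton \cite{DS24} proved that plane septics form a closed subset of $M_{15}$.

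When $r\geq2$, Mori's construction is available if some $d_i$ is composite. For prime degrees there are the classical hyperelliptic limits of curves and K3 surfaces of types $(2,3)$ and $(2,2,2)$. Recently DeVleming, Li and Torres \cite[Theorem 6.15]{DLT26} used degenerations of $\P^4$ to find a smooth limit of surfaces of type $(3,7)$ that is not a complete intersection. Thus primality of the degrees is not enough. It remains to decide which types, if any, behave like plane septics.

\begin{question}\label{question}
Let $n\in\{1,2\}$ and $r\geq2$. For which types $\bd$ is every smooth limit again a complete intersection of type $\bd$?
\end{question}

The type $(2,2)$ has this property. Indeed, a smooth limit is then a curve of genus one with a line bundle of degree $4$, or an anticanonically polarized del Pezzo surface of degree $4$. We prove that no other type has it.

\begin{theorem}\label{main}
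Let $n\in\{1,2\}$, $r\geq2$ and $\bd\neq(2,2)$. There is a smooth limit $(X_0,H_0)$ of $n$-dimensional complete intersections of type $\bd$ with the following properties.
\begin{itemize}
\item[(1)] If $n=1$, then the curve $X_0$ is not isomorphic to a complete intersection of type $\bd$.
\item[(2)] If $n=2$, then $H_0$ does not embed $X_0$ as a complete intersection. If moreover $\bd$ is not one of the K3 types $(2,3)$ and $(2,2,2)$, then the surface $X_0$ is not isomorphic to a complete intersection of any type.
\end{itemize}
\end{theorem}

Since $K_{X_0}$ is numerically equivalent to $(\sum d_i-N-1)H_0$, the limits are canonically polarized whenever the general fibers are. This gives the following consequence for moduli spaces.

\begin{corollary}\label{moduli}
Let $r\geq2$. The locus of smooth complete intersection curves of type $\bd$ and genus $g\geq2$ is not closed in $M_g$. The locus of complete intersection surfaces of general type and of type $\bd$, with at most Du Val singularities, is not closed in the moduli space of canonical models.
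\end{corollary}

Outside of one case, which is covered by Mori's method, our limits have a uniform description. Let $D=d_1\cdots d_r$.

\begin{theorem}\label{double}
Let $n\in\{1,2\}$ and $r\geq2$. Assume that $r\geq3$ or that some $d_i$ is odd. Then the limit in Theorem \ref{main} can be chosen to be a double cover of the support of a nonreduced weighted complete intersection. If $n=1$, then its gonality is less than $D/2$.
\end{theorem}

Here is the idea. Following Mori, we degenerate $\P^N$ to the cone over a quadric, through a family $\{q=tu\}$ in $\P(1^{N+1},2)$. If all the $d_i$ are odd, then the limit of a general complete intersection passes through the vertex, and it is singular there. For surfaces it acquires the Wahl singularity $\frac14(1,1)$. We choose the equations so that the limit is instead a \textit{ribbon}, a double structure whose support has a smooth punctured affine cone. After a base change of degree two and normalization, the ribbon is replaced by a double cover of its support. On the affine cone, the stabilizer of the vertex exchanges the two sheets, and so the singularity disappears. The problem becomes that of finding suitable ribbons of every type. The delicate case is the one where all $d_i\equiv3\pmod 4$.

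The link between ribbons and double covers goes back to Fong \cite{Fo93}, and was developed in \cite{Go06}. Multiple structures supported on complete intersections are used in \cite{BGMR20} to deform finite covers to embeddings. Of our three model ribbons, the first is the classical contact of a quadric cone with a hypersurface of odd degree, and the third is a K3 carpet of Bayer and Eisenbud \cite{BE95}. The quadric cone is also the starting point of the quintics of Griffin and Horikawa. The second model is obtained from the first by a residuation, in the style of the theory of contact surfaces \cite{Ca81}.

We prove nothing about $n\geq3$; see Remark \ref{dimthree}. Our curves are abstract limits, so they do not answer the question of Peskine and Koll\'ar on smooth limits inside $\P^3$ (cf.\ \cite{Ku91}).

Section \ref{s2} shows how a ribbon produces a smooth limit. Section \ref{s3} contains the models, and Section \ref{s4} uses them to construct the limits. The theorems are proved in Section \ref{s5}.

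\subsubsection*{Notation}
\begin{itemize}
\item[] $\A=\Spec\C[\xi_0,\ldots,\xi_N,u_1,\ldots,u_c]$, with $\deg\xi_i=1$ and $\deg u_j=2$. A \textit{form} is a homogeneous element of this ring.
\item[] $\P=(\A\setminus0)/\C^*=\P(1^{N+1},2^c)$.
\item[] $\A^\circ\subset\A$ is the open set where some $\xi_i\neq0$. If $c=1$, then its complement in $\A\setminus0$ is the orbit of $o=(0,\ldots,0,1)$.
\item[] $m=r+c$, so that $\dim\A=m+n+1$.
\end{itemize}

\section{Ribbons and their smoothings}\label{s2}

\begin{definition}
Let $T$ be a closed subscheme of a smooth variety $Y$, and let $P\in T$. We say that $T$ is a \textit{ribbon of codimension $m$ at $P$} if its ideal in $\O_{Y,P}$ is $(W^2,y_2,\ldots,y_m)$, where $W,y_2,\ldots,y_m$ are part of a regular system of parameters. We write $\Sigma(T)$ for the set of points of $T$ where this fails.
\end{definition}

The set $\Sigma(T)$ is closed, and $T_{\rm red}$ is smooth outside of it. The property of being a ribbon is preserved by smooth pull-backs, and by restriction to smooth subvarieties that are transversal to $T_{\rm red}$.

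\begin{definition}\label{admissible}
Let $f_1,\ldots,f_c$ be forms of degree $2$, and let $f_{c+1},\ldots,f_m$ be forms of degrees $d_1,\ldots,d_r$ in some order. The scheme $T=\{f_1=\cdots=f_m=0\}\subset\A\setminus0$ is an \textit{admissible ribbon of type $\bd$} if it is a ribbon of codimension $m$ at every point of $T\cap\A^\circ$, and one of the following holds.
\begin{itemize}
\item[(a)] $T\subset\A^\circ$.
\item[(b)] We have $c=1$ and $o\in T$, all the $d_i$ are odd, and the ideal of $T$ at $o$ is $(W^2,f_2,\ldots,f_m)$. Here $W\in\O_{\A,o}$ is a homogeneous rational function of odd degree, and $W,f_2,\ldots,f_m$ are part of a regular system of parameters at $o$.
\end{itemize}
\end{definition}

\begin{proposition}\label{smoothing}
Let $T$ be an admissible ribbon of type $\bd$, and let $B=T_{\rm red}$. Then there is a smooth limit $(X_0,H_0)$ of complete intersections of type $\bd$, together with a finite morphism $X_0\to B/\C^*\subset\P$ of degree $2$. The $\xi_i$ pull back to sections of $H_0$.
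\end{proposition}

\begin{proof}
Take general forms $f_i'$ with $\deg f_i'=\deg f_i$, and define
$$\cT=\{f_i=t^2f_i',\ i=1,\ldots,m\}\subset(\A\setminus0)\times\A^1_t.$$
Its fiber over $t=0$ is $T$, which has dimension $n+1$. Every component of $\cT$ has dimension at least $n+2$, so none is contained in that fiber. Let $\cY$ be the normalization of $\cT_{\rm red}$, and let $Y_0$ be its fiber over $t=0$. The action of $\C^*$ lifts to $\cY$.

\textbf{Step 1: local equations.} Let $U\subset\A\setminus0$ be a small affine neighborhood of a point of $T$, on which the ideal of $T$ is $(W^2,y_2,\ldots,y_m)$ and $dW,dy_2,\ldots,dy_m$ are independent. Write $(W^2,y_2,\ldots,y_m)^{\mathsf T}=A\,(f_1,\ldots,f_m)^{\mathsf T}$ for a matrix $A=(a_{ij})$ of regular functions. As $T$ has codimension $m$, both systems of generators are minimal at each point of $T\cap U$. Hence, after shrinking $U$, the matrix $A$ is invertible. Put $(\phi,\phi_2,\ldots,\phi_m)^{\mathsf T}=A\,(f_1',\ldots,f_m')^{\mathsf T}$. Over $U$, the equations of $\cT$ are
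$$W^2=t^2\phi,\qquad y_i=t^2\phi_i\quad(2\leq i\leq m).$$
Consider
$$\cY_U=\{W=tw,\ \ w^2=\phi,\ \ y_i=t^2\phi_i\}\subset U\times\A^1_t\times\A^1_w.$$
The projection from $\cY_U$ to $\cT\cap(U\times\A^1)$ is finite, and it is an isomorphism where $t\neq0$. The fiber of $\cY_U$ over $t=0$ is the double cover $\{w^2=\phi\}$ of $B\cap U$.

\textbf{Step 2: smoothness.} Cover $T\cap\A^\circ$ by finitely many such $U\subset\A^\circ$. The forms of any given degree have no common zero on $\A^\circ$, and the first row of $A$ vanishes nowhere. So, as the $f_i'$ vary, the functions $\phi=\sum a_{1i}f_i'$ have no common zero on $B\cap U$. By Bertini's theorem the divisor $\{\phi=0\}$ on $B\cap U$ is smooth, and therefore so is the double cover.

In case (b) we also use a chart at $o$, with $y_i=f_i$. There $a_{11}(o)\neq0$ because $A$ is invertible. Forms of odd degree vanish at $o$, so
$$\phi(o)=a_{11}(o)f_1'(o)\neq0.$$
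Thus the double cover is \'etale near $o$. The translates of this chart cover the orbit of $o$.

In each chart, the central fiber of $\cY_U$ is smooth of codimension $m+1$ in $U\times\A^1_w$, and $\cY_U$ is defined by $m+1$ equations. Hence $\cY_U\to\A^1_t$ is smooth along that fiber. It follows that, over a neighborhood of $T\cap U$ in $\cT$, the scheme $\cY_U$ is the normalization $\cY$. So $\cY\to\A^1_t$ is smooth along $Y_0$, and over a neighborhood of $T$ the map $\cY\to\cT$ is an isomorphism where $t\neq0$.

\textbf{Step 3: the quotient.} The group $\C^*$ acts freely on $Y_0$. This is clear over $\A^\circ$. In case (b) the stabilizer of $o$ is $\{\pm1\}$, and the points over $o$ are $w=\pm\sqrt{\phi(o)}$. They are exchanged by $-1$, because $w=W/t$ has odd degree.

Let $\cX=\cY/\C^*$. This is the $\Proj$ of a graded algebra that is finite over $\C[t,\xi,u]$, so it is projective over $\A^1_t$. By freeness, $\cY\to\cX$ is a principal $\C^*$-bundle near $X_0=Y_0/\C^*$. Therefore $\cX\to\A^1_t$ is smooth along $X_0$, and $H=\O_\cX(1)$ is a line bundle there. By properness, over a small disk $\D$ the family is smooth, $H$ is a relatively ample line bundle, and
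$$X_t=\{f_i=t^2f_i',\ i=1,\ldots,m\}\subset\P\qquad\text{for }t\neq0.$$
For small $t\neq0$, the matrix of coefficients of $u_1,\ldots,u_c$ in the first $c$ equations is invertible. These equations then express the $u_j$ as quadrics in the $\xi_i$. The other $r$ equations present $(X_t,H_t)$ as a complete intersection of type $\bd$ in $\P^N$.
\end{proof}

In particular $X_0$ is connected, and so it is irreducible. We will obtain admissible ribbons by substituting general forms into fixed equations.

\begin{lemma}\label{general}
Assign nonnegative degrees to the coordinates of $\A^e$. Let $\sR\subset\A^e$ be a subscheme with homogeneous ideal, which is a ribbon of codimension $m$ outside a closed subset of codimension at least $m+n+1$ in $\A^e$. Let $\Phi\colon\A^\circ\to\A^e$ be given by general forms of the assigned degrees. Then $\Phi^{-1}(\sR)$ is a ribbon of codimension $m$ at each of its points.
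\end{lemma}

\begin{proof}
Let $\Pi$ be the vector space of all such $\Phi$. The evaluation map $\mathrm{ev}\colon\A^\circ\times\Pi\to\A^e$ is linear and surjective on $\{P\}\times\Pi$ for every $P\in\A^\circ$, so it is smooth. Hence for general $\Phi$ we have
$$\dim\Phi^{-1}(\Sigma(\sR))\leq\dim\A-(m+n+1)=0.$$
This set is $\C^*$-invariant, and so it is empty. The scheme $\mathrm{ev}^{-1}(\sR\setminus\Sigma(\sR))$ is a ribbon of codimension $m$. By generic smoothness, its support is transversal to $\A^\circ\times\{\Phi\}$ for general $\Phi$.
\end{proof}

\section{Three model ribbons}\label{s3}

Given $M=\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$, $p=(p_1,p_2)$ and $s=(s_1,s_2)$, we write
\begin{gather*}
\Delta=xz-y^2,\qquad p\wedge s=p_1s_2-p_2s_1,\\
Q(p,s)=xp_1s_1+y(p_1s_2+p_2s_1)+zp_2s_2,\qquad Q(s)=Q(s,s).
\end{gather*}
These satisfy
\begin{equation}\label{gram}
Q(p,s)^2=Q(p)Q(s)-(p\wedge s)^2\Delta.
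\end{equation}

\begin{lemma}\label{model1}
The scheme $\sR_1=\{\Delta=Q(s)=0\}\subset\A^5$ is a ribbon of codimension $2$ outside the origin.
\end{lemma}

\begin{proof}
Let $W=ys_1+zs_2$. By \eqref{gram} with $p=(0,1)$,
\begin{equation}\label{square}
W^2=zQ(s)-s_1^2\Delta.
\end{equation}
Where $z\neq0$ the ideal is $(W^2,\Delta)$, and the Jacobian of $(W,\Delta)$ with respect to $(s_2,x)$ is $z^2$. Where $s_1\neq0$ the ideal is $(W^2,Q(s))$, and the Jacobian of $(W,Q(s))$ with respect to $(y,x)$ is $s_1^3$. The cases $x\neq0$ and $s_2\neq0$ are symmetric. Only the origin is left.
\end{proof}

For the second model we start from a complete intersection $\{E=F=0\}$ whose section by $h=0$ is given by the equations of $\sR_1$. We then pass to the residual of this section in the square of a function that vanishes on its support. Explicitly, on $\A^{11}$ with coordinates $x,y,z,s_1,s_2,p_1,p_2,g,h,k,\ell$, define
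\begin{equation}\label{EFG}
\begin{gathered}
E=\Delta+h\ell,\qquad F=Q(s)-gh,\\
G=gQ(p)+\ell\,(p\wedge s)^2+2kQ(p,s)+hk^2.
\end{gathered}
\end{equation}

\begin{lemma}\label{model2}
The scheme $\sR_2=\{E=F=G=0\}\subset\A^{11}$ is a ribbon of codimension $3$ outside a closed subset of codimension at least $6$ in $\A^{11}$. The scheme $\sR_2'\subset\A^{10}$ obtained by setting $\ell=0$ is a ribbon of codimension $3$ outside a closed subset of codimension at least $5$ in $\A^{10}$.
\end{lemma}

\begin{proof}
We use three charts.

\textbf{Chart $g\neq0$.} Put
$$\widetilde M=M+\frac{\ell}{g}\begin{pmatrix}s_2^2&-s_1s_2\\-s_1s_2&s_1^2\end{pmatrix},\qquad v=gp+ks.$$
Let $\tilde x,\tilde y,\tilde z$ be the entries of $\widetilde M$, let $\widetilde\Delta$ be its determinant, and let $\widetilde Q$ be its quadratic form. We have $\widetilde\Delta=\Delta+\frac{\ell}{g}Q(s)$ and $\widetilde Q(v)=Q(v)+\frac\ell g(v\wedge s)^2$. Therefore
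\begin{equation}\label{chartg}
\widetilde\Delta=E+\frac\ell gF,\qquad\widetilde Q(v)=gG+k^2F.
\end{equation}
The functions $\tilde x,\tilde y,\tilde z,v_1,v_2,F$ can replace $x,y,z,p_1,p_2,h$ as coordinates. The ideal is $(F,\widetilde\Delta,\widetilde Q(v))$. By Lemma \ref{model1} it defines a ribbon, except where these six coordinates all vanish.

\textbf{Chart $x\neq0$.} Put
$$\sigma=xs_1+ys_2,\quad\rho=xp_1+yp_2,\quad g'=xg+\ell s_2^2,\quad k'=xk-\ell p_2s_2.$$
The functions $E,\sigma,\rho,g',k'$ can replace $z,s_1,p_1,g,k$ as coordinates. We have $x\,(p\wedge s)=\rho s_2-\sigma p_2$ and
$$xQ(s)=\sigma^2+\Delta s_2^2,\qquad xQ(p)=\rho^2+\Delta p_2^2,\qquad xQ(p,s)=\rho\sigma+\Delta p_2s_2.$$
Substituting $\Delta\equiv-h\ell$, we get the following congruences modulo $E$:
$$xF\equiv\sigma^2-g'h,\qquad x^2G\equiv g'\rho^2+2\sigma\rho k'+hk'^2+\ell p_2^2(\sigma^2-g'h).$$
So the ideal is generated by $E$ and by the equations of $\sR_1$ for the matrix $\left(\begin{smallmatrix}g'&\sigma\\\sigma&h\end{smallmatrix}\right)$ and the vector $(\rho,k')$. It defines a ribbon, except where the six coordinates $E,g',\sigma,h,\rho,k'$ all vanish. The chart $z\neq0$ is symmetric.

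\textbf{Chart $h\neq0$.} Put $W=Q(p,s)+hk$. By \eqref{gram},
\begin{equation}\label{residual}
W^2=Q(p)F-(p\wedge s)^2E+hG.
\end{equation}
So the ideal is $(W^2,E,F)$. The Jacobian of $(W,E,F)$ with respect to $(k,\ell,g)$ is $-h^3$, and $\sR_2$ is a ribbon on the whole chart.

The points of $\sR_2$ outside of these charts satisfy $x=y=z=g=h=\ell\,(p\wedge s)=0$. This set has codimension $6$.

The changes of coordinates on the charts $g\neq0$, $x\neq0$ and $z\neq0$ keep $\ell$ as a parameter, so they apply to $\sR_2'$ as well. The points of $\sR_2'$ outside of those three open sets satisfy $x=y=z=g=hk=0$. This set has codimension $5$.
\end{proof}

The third model involves a second symmetric matrix $M'$, with entries $x',y',z'$ and determinant $\Delta'$. Let $\Theta=xz'-2yy'+zx'$.

\begin{lemma}\label{model3}
The scheme $\sR_3=\{\Delta=\Delta'=\Theta=0\}\subset\A^6$ is a ribbon of codimension $3$ outside the origin.
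\end{lemma}

\begin{proof}
At a point of $\sR_3\setminus0$, one of $x,z,x',z'$ is nonzero. By symmetry we may assume $x\neq0$. For $W=xy'-yx'$ we have $W^2=xx'\Theta-x'^2\Delta-x^2\Delta'$. So the ideal is $(W^2,\Delta,\Theta)$, and the Jacobian of $(W,\Delta,\Theta)$ with respect to $(y',z,z')$ is $x^3$.
\end{proof}

\section{Construction of the limits}\label{s4}

From now on $n\in\{1,2\}$, $r\geq2$ and $\bd\neq(2,2)$. Exactly one of the following cases occurs.
\begin{itemize}
\item[(I)] Some $d_i$ is odd, and not all the $d_i$ are congruent to $3$ modulo $4$.
\item[(II)] All the $d_i$ are congruent to $3$ modulo $4$.
\item[(III)] All the $d_i$ are even, and $r\geq3$.
\item[(IV)] All the $d_i$ are even, and $r=2$.
\end{itemize}

In the first three cases we define $T=\{f_1=\cdots=f_m=0\}\subset\A\setminus0$. The first equations are obtained by substituting general forms into a model, as follows. All the other $f_i$ are general forms of the remaining degrees in $\bd$.

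\begin{itemize}
\item[(I)] Let $c=1$. Choose an odd entry $b$ of $\bd$, with $b\equiv1\pmod4$ if all entries are odd. Take $x,y,z$ of degree $1$, and $s_1,s_2$ of degree $(b-1)/2$. Set $(f_1,f_2)=(\Delta,Q(s))$. Their degrees are $2$ and $b$.

\item[(II)] Let $c=1$, $a=d_1$ and $b=d_2$. Take $x,y,z,h,\ell$ of degree $1$, except that $\ell=0$ if $n=1$. Take
$$\deg g=a-1,\quad\deg p_i=\frac{b-a}2,\quad\deg s_i=\frac{a-1}2,\quad\deg k=\frac{b-1}2.$$
Set $(f_1,f_2,f_3)=(E,F,G)$ as in \eqref{EFG}. Their degrees are $2$, $a$ and $b$.

\item[(III)] Let $c=3$. Take $x,y,z,x',y',z'$ of degree $1$, and set $(f_1,f_2,f_3)=(\Delta,\Delta',\Theta)$.
\end{itemize}

\begin{proposition}\label{existence}
In cases {\rm(I)}, {\rm(II)} and {\rm(III)}, the scheme $T$ is an admissible ribbon of type $\bd$.
\end{proposition}

\begin{proof}
Let $\sR$ be the model that was used, and let $j$ be the number of additional equations. By Lemmas \ref{model1}, \ref{model2} and \ref{model3}, the product of $\sR$ with the origin of $\A^j$ satisfies the hypotheses of Lemma \ref{general}. So $T\cap\A^\circ$ is a ribbon of codimension $m$. It remains to check (a) or (b) of Definition \ref{admissible}.

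In case (III), the additional equations restrict on $\{\xi=0\}$ to $r\geq3$ general homogeneous polynomials in $u_1,u_2,u_3$. So (a) holds. It also holds in case (I) if some $d_i$ is even, because a general form of even degree is nonzero at $o$.

Assume that we are in case (I) and that all the $d_i$ are odd. Then $o\in T$. The degree of $s_1$ is even, so $s_1(o)\neq0$, and $W=ys_1+zs_2$ has odd degree. By \eqref{square}, the ideal of $T$ at $o$ is $(W^2,f_2,\ldots,f_m)$. At $o$ we have
$$dW=s_1\,dy+s_2\,dz,\qquad df_2=s_1^2\,dx+2s_1s_2\,dy+s_2^2\,dz,$$
which are independent. The differential at $o$ of a general form of odd degree is a general combination of the $d\xi_i$. Since $m=r+1\leq N+1$, the differentials of $W,f_2,\ldots,f_m$ are independent. So (b) holds.

In case (II) we again have $o\in T$. The forms $g,p_1,p_2$ have even degree, and they are nonzero at $o$. The forms $x,y,z,h,\ell,s_1,s_2,k$ have odd degree, and they vanish at $o$. We use the chart $g\neq0$ from Lemma \ref{model2}. We have $v_1(o)\neq0$, and $W=\tilde yv_1+\tilde zv_2$ is homogeneous of odd degree $(a+b)/2$. By \eqref{chartg} and \eqref{square}, in $\O_{\A,o}$ we have
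$$(E,F,G)=(\widetilde\Delta,F,\widetilde Q(v))=(W^2,F,\widetilde Q(v))=(W^2,F,G).$$
At $o$,
$$dW=g(p_1\,dy+p_2\,dz),\quad dF=-g\,dh,\quad dG=g(p_1^2\,dx+2p_1p_2\,dy+p_2^2\,dz).$$
The linear forms $x,y,z,h$ are independent because $N\geq3$, so these three differentials are independent. The additional equations are treated as before, and (b) holds.
\end{proof}

In cases (I), (II) and (III), we let $(X_0,H_0)$ be the limit given by Proposition \ref{smoothing}.

In case (IV) we apply Mori's construction with two variables. Let $c=2$. Let $f_1,f_2$ be general quadrics in the $\xi_i$ only, and let $f_3,f_4$ be general forms of degrees $d_1,d_2$. Define
$$X_t=\{f_1=tu_1,\ f_2=tu_2,\ f_3=f_4=0\}\subset\P,\qquad H_t=\O_{X_t}(1).$$
These schemes avoid $\{\xi=0\}$, and $X_0$ is smooth by Bertini's theorem. For $t\neq0$ we can eliminate $u_1$ and $u_2$. So $(X_0,H_0)$ is a smooth limit of complete intersections of type $\bd$. The $\xi_i$ define a finite morphism
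\begin{equation}\label{moricover}
\pi\colon X_0\to Z=\{f_1=f_2=0\}\subset\P^N
\end{equation}
of degree $D/4\geq2$ onto a smooth intersection of two quadrics.

\begin{lemma}\label{independent}
In all four cases, $\xi_0,\ldots,\xi_N$ are linearly independent in $H^0(X_0,H_0)$.
\end{lemma}

\begin{proof}
In case (IV) this holds because $Z$ is nondegenerate. In the other cases, suppose that a linear form $\lambda\neq0$ vanishes on $B$. As $T$ is a ribbon, $\lambda^2$ vanishes on the scheme $T$. The ring $\C[\xi,u]/(f_1,\ldots,f_m)$ is a complete intersection of positive dimension, so the origin is not an associated point. Hence $\lambda^2$ is a linear combination of those $f_i$ that have degree $2$. These are $f_1,\ldots,f_c$ and at most $r$ general forms.

Let $L=\langle f_1,\ldots,f_c\rangle$. The space of forms of degree $2$ has dimension $\binom{N+2}{2}+c$. The sums of an element of $L$ and the square of a linear form fill a cone of dimension at most $N+1+c$. Its codimension is at least $\binom{N+1}2\geq r$, so the span of the general forms meets it only at $0$. Therefore $\lambda^2\in L$.

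To get a contradiction, we check that every nonzero quadric in $L$ has rank at least $3$. This is clear for $\Delta$, and it follows for $E$ by restricting to $h=0$. In case (III), a nonzero combination $\alpha\Delta+\beta\Theta+\gamma\Delta'$ on $\A^6=\C^3\otimes\C^2$ is the tensor product of $\Delta$ with a binary quadratic form. So either it has rank $6$, or it equals $\det(\mu M+\nu M')$ for some $(\mu,\nu)\neq(0,0)$. Since $N\geq4$, the six linear forms are either independent or satisfy one general linear relation. Restriction to a hyperplane lowers the rank by at most $2$. A general relation is not a decomposable tensor, so the three entries of $\mu M+\nu M'$ remain independent for every $(\mu,\nu)\neq(0,0)$. In both situations the rank is at least $3$.
\end{proof}

\begin{example}
Let $n=1$. For $\bd=(2,3)$, the curve $B/\C^*$ is a twisted cubic on a quadric cone, and $X_0$ is hyperelliptic of genus $4$. For $\bd=(3,3)$ the vector $p$ is constant, and $Q(p,s)+hk$ is a quadric. By \eqref{residual}, the curve $B/\C^*$ maps to the elliptic quartic $\{\Delta=Q(p,s)+hk=0\}\subset\P^3$. This map is birational, because $g=Q(s)/h$ determines $u_1$. So intersections of two cubic surfaces specialize to bielliptic curves of genus $10$.
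\end{example}

\begin{remark}\label{dimthree}
Each of $\sR_1,\sR_2,\sR_3$ fails to be a ribbon along a subset of codimension $3$ in itself. For $n\geq3$ the hypothesis of Lemma \ref{general} is therefore not satisfied. This is the reason for the assumption $n\leq2$.
\end{remark}

\section{Gonality and polarizations of the limits}\label{s5}

\subsection{Curves}
Let $n=1$. We use the following bound of Lazarsfeld; see also \cite[\S1]{HLU20}.

\begin{theorem}[{\cite[Exercise 4.12]{La97}}]\label{laz}
A smooth complete intersection curve $C$ of type $\bd$ satisfies $\gon(C)\geq(d_1-1)d_2\cdots d_r$.
\end{theorem}

In particular $\gon(C)\geq D/2$, and the inequality is strict if $d_1\geq3$.

\begin{proposition}\label{gonality}
In cases {\rm(I)}, {\rm(II)} and {\rm(III)} we have $\gon(X_0)<D/2$.
\end{proposition}

\begin{proof}
The sections $x,y,z$ of $H_0$ are independent by Lemma \ref{independent}. They satisfy $xz=y^2$; in case (II) this uses $\ell=0$.

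We claim that they have a common zero on $X_0$. It suffices to find one on $T$. In case (II) we take $o$. For the other cases, recall that $\dim\P=m+1$, so any $m+1$ forms of positive degree have a common zero in $\P$. In case (I) we apply this to $x,y,z,f_3,\ldots,f_m$. In case (III) we apply it to $x,y,z,\Delta',f_4,\ldots,f_m$. In both cases all the $f_i$ vanish at the resulting point, and the claim follows.

Thus $(x:y:z)$ defines a morphism from $X_0$ onto a smooth conic, under which $\O_{\P^2}(1)$ pulls back to a line bundle of degree at most $\deg H_0-1=D-1$. This morphism has degree at most $(D-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
In cases (I), (II) and (III), combine Proposition \ref{gonality} with Theorem \ref{laz}. In case (IV) the curve $Z$ of \eqref{moricover} has genus one, so $\gon(X_0)\leq D/2$. If $d_1\geq4$, then Theorem \ref{laz} applies again.

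Only the type $\bd=(2,b)$ with $b\geq4$ even is left. Let $P\in X_0$ be general. The divisors $\pi^*(\pi(P)+P')$, for general $P'\in Z$, are infinitely many reduced divisors $\Gamma$ of degree $b$ with $P\in\Gamma$ and $h^0(\Gamma)\geq2$. We show that a smooth complete intersection $C\subset\P^3$ of type $(2,b)$ has at most two such divisors through any point.

By Riemann--Roch, such a $\Gamma$ fails to impose independent conditions on $K_C=\O_C(b-2)$, and hence on surfaces of degree $b-2$. Suppose that $\Gamma$ is not contained in a line. Given any point of $\Gamma$, there is a plane that misses it and contains two other points of $\Gamma$. Adding $b-3$ further planes, we get a surface of degree $b-2$ that contains all of $\Gamma$ except the given point. This is a contradiction.

So $\Gamma$ lies on a line. Since $b\geq3$, the line is contained in the quadric through $C$, and $\Gamma$ is its full intersection with $C$. That quadric is irreducible and is smooth along $C$, so it contains at most two lines through each point of $C$.
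\end{proof}

\subsection{Surfaces}
Let $n=2$.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose that $H_0$ embeds $X_0$ as a complete intersection. Then $H^1(X_0,H_0)=0$. By cohomology and base change,
$$h^0(X_0,H_0)=h^0(X_t,H_t)=N+1.$$
By Lemma \ref{independent}, the $\xi_i$ form a basis of $H^0(X_0,H_0)$. But the rational map that they define factors through the double cover $X_0\to B/\C^*$ in cases (I), (II) and (III), and it is the cover \eqref{moricover} in case (IV). So it is not an embedding, a contradiction.

Now assume that $\bd$ is not $(2,3)$ or $(2,2,2)$. Then $\kappa=\sum d_i-N-1$ is positive. By the Lefschetz hyperplane theorem, a smooth complete intersection surface is simply connected, and its hyperplane class is primitive in its second integral cohomology group, which is torsion free. The family $\cX\to\D$ is topologically trivial. So $X_0$ is simply connected, $c_1(H_0)$ is primitive, and $c_1(K_{X_0})=\kappa\,c_1(H_0)$.

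Suppose that $X_0$ is isomorphic to a complete intersection, with hyperplane bundle $H'$. By adjunction $K_{X_0}$ is a multiple of $H'$, and the multiple is positive because $K_{X_0}$ is ample. So $c_1(H')$ and $c_1(H_0)$ are primitive classes on the same ray, and they are equal. Since $H^1(X_0,\O_{X_0})=0$, we get $H'\cong H_0$. This was excluded in the first paragraph.
\end{proof}

Theorem \ref{double} follows from Propositions \ref{smoothing}, \ref{existence} and \ref{gonality}. For Corollary \ref{moduli}, note that $X_0$ is smooth with $K_{X_0}$ ample. It defines a point of the moduli space that lies in the closure of the complete intersection locus and, by Theorem \ref{main}, not in the locus itself.

\end{document}
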